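\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\ii}{\mathrm i}
\title[Baker--Akhiezer functions of type $BC$]
{Baker--Akhiezer functions of type $BC$ as iterated residues and Selberg-type integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
The rational and trigonometric Baker--Akhiezer functions of the root
systems $B_n$, $C_n$, $D_n$ and $BC_n$ are written as iterated
residues, for all integer multiplicities. On other contours the same
integrand gives a Selberg-type integral for the Harish-Chandra series
with arbitrary complex multiplicities. Both formulas are extended to
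the deformed root systems $BC(n,l)$, and a residue formula is given
for the deformed configuration $A_{n,2}$.
\end{abstract}
\maketitle

\section{Introduction}

Multidimensional Baker--Akhiezer (BA) functions are elementary
eigenfunctions of Calogero--Moser operators with integer
multiplicities. They go back to Chalykh and Veselov \cite{CV} and
exist for all Coxeter configurations \cite{VSC} and for some
deformations of them \cite{CFV}. For the root system $B_n$ with
multiplicities $m,p\in\mathbb Z_{\ge0}$ the operator is
\begin{equation}\label{Lrat}
L^{(n)}=-\Delta+\sum_{i<j}\sum_\pm\frac{2m(m+1)}{(x_i\pm x_j)^2}
+\sum_i\frac{p(p+1)}{x_i^2},
\end{equation}
and the rational BA function is the unique solution of
$L^{(n)}\Psi^{(n)}=-(\lambda,\lambda)\Psi^{(n)}$ of the form
\begin{equation}\label{form}
\Psi^{(n)}(x,\lambda)=(1+R_1+\dots+R_M)\,e^{(\lambda,x)}.
\end{equation}
Here $R_j$ is a rational function, homogeneous of degree $-j$ both in
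$x$ and in $\lambda$, with poles only on the mirrors. The system $C_n$
leads to the same operator, and $p=0$ corresponds to $D_n$.

The general constructions of BA functions use shift operators
\cite{Heck}, Berest's formula (see \cite{CFV,BC}) or its difference
version \cite{Ch,Fei,MRV}. In each of them the number of steps grows
with the multiplicities. For $A_{n-1}$ Felder and Veselov \cite{FV}
found a closed expression, an iterated residue in $n(n-1)/2$
variables. They also gave a Selberg-type integral, treated the
deformation $A_{n,1}$, and announced an extension to the (deformed)
$BC_n$ case. We have not found such an extension in the literature.
The recent relativistic version of their formula, due to Halln\"as
\cite{Hal}, is of type $A$, as are the recursive integrals for
arbitrary multiplicity in \cite{AMOS,KK,OO,HR}. In type $BC$ the
closest results known to us are the formulas for $m(m+1)=0$ \cite{Sh},
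the matrix integrals for the three values of $m$ coming from
Grassmannians \cite{RV}, the integrals for $B_2$ \cite{AD}, the
branching rule for Koornwinder polynomials \cite{DE}, and the
recursion for the $BC$ Toda chain \cite{BDK}.

In this paper we give residue formulas for $BC_n$ and its subsystems,
rational and trigonometric, for all integer multiplicities. We also
give a Selberg-type integral for the $BC_n$ Harish-Chandra series with
no restriction on the multiplicities. All of these are special cases
of Theorem \ref{main}, which covers the deformed root systems
$BC(n,l)$ of Sergeev and Veselov \cite{SV1}. We treat the
configuration $A_{n,2}$ of \cite{CV2} as well. Together with \cite{FV}
this gives a residue formula for every series of unbounded rank in the
list of known BA functions in \cite{MRV}. The exceptional root systems
are not covered.

In type $A$ the spectral parameter of the added particle enters the
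kernel through an exponential of the centre of mass. This relies on
translation invariance, which is absent in type $BC$. Our approach is
to add a particle in two steps, through an auxiliary operator with
$\mathfrak{sl}_2$ spins. On one hyperplane in the spin variables this
operator reduces to the $BC_n$ operator, and on a parallel one to the
$BC_{n-1}$ operator. The transform between the two hyperplanes is
modelled on the Poisson transform for the unitary groups of indefinite
signature, and it carries the new spectral parameter. The change of
variables involved is the classical one used by Anderson \cite{And}
for the Selberg integral and by Sklyanin \cite{Sk} for the Gaudin
model.

\section{Rational BA function}

Let $N=n-1$ and $x_1>\dots>x_n>0$. In this section we put
$$u_i=x_i^2,\qquad \sigma(\zeta)=\zeta,$$
and regard functions of $x$ as functions of $u$. There are two sets of
integration variables, $y_1,\dots,y_N$ and $z_1,\dots,z_N$. Let
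\begin{equation}\label{XYZ}
X(\zeta)=\prod_{i=1}^n(\zeta-u_i),\quad
Y(\zeta)=\prod_{i=1}^N(\zeta-y_i),\quad
Z(\zeta)=\prod_{i=1}^N(\zeta-z_i),
\end{equation}
\begin{equation}\label{w}
w_i=-\frac{X(y_i)Z(y_i)}{\sigma(y_i)^2Y'(y_i)^2}\quad(1\le i\le N),
\qquad w_+=-\frac{X(0)Z(0)}{Y(0)^2}.
\end{equation}
With the notation $A(u)=\prod_{i<j}(u_i-u_j)$ and
$A^*(u,y)=\prod_{i\le j}(u_i-y_j)\prod_{i>j}(y_j-u_i)$ we introduce
the form
\begin{equation}\label{Om}
\Omega=\left(\frac{A(u)A(y)^2A(z)\prod_i\sigma(y_i)}
{A^*(u,y)A^*(y,z)}\right)^{m+1}
\prod_{i=1}^N\frac{dy_i\,dz_i}{\sqrt{\sigma(y_i)\sigma(z_i)}}.
\end{equation}
We parametrise all contours by
$$y_i=\alpha_iu_i,\qquad z_i=\beta_iy_i,$$
and write $\oint$ when every $\alpha_i$ and $\beta_i$ runs over a
small circle around $1$. Square roots are positive at
$\alpha=\beta=1$, where $w_+=u_n$.

The BA function of rank one is the Bessel function of half-integer
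order
\begin{equation}\label{psi}
\psi_p(s,\lambda)=\frac{p!\,(2s)^{p+1}}{\lambda^p}
\Res_{\xi=s}\frac{e^{\lambda\xi}}{(\xi^2-s^2)^{p+1}}.
\end{equation}
Writing $(a)_j=a(a+1)\cdots(a+j-1)$, we define the kernel
\begin{equation}\label{Krat}
K=\psi_p(\sqrt{w_+},\lambda_n)\prod_{i=1}^NJ_m(\lambda_n^2w_i),\qquad
J_m(w)=\sum_{j=0}^m\frac{(w/4)^j}{j!\,(-m)_j}.
\end{equation}

\begin{thm}\label{thrat}
For all $m,p\in\mathbb Z_{\ge0}$ the rational BA functions of ranks
$n-1$ and $n$ satisfy
\begin{equation}\label{rec}
\oint \Omega\,K\,\Psi^{(n-1)}(z,\lambda_1,\dots,\lambda_{n-1})
=C\,\Psi^{(n)}(u,\lambda_1,\dots,\lambda_n),
\end{equation}
where
$$C=\left(\frac{2\pi\ii}{2^m\,m!}\right)^{2N}
\prod_{i=1}^N(\lambda_i^2-\lambda_n^2)^m.$$
\end{thm}

To iterate, put $u^{(n)}=u$ and take variables
$y^{(j)},u^{(j)}\in\mathbb C^j$ for $1\le j<n$. Let $\Omega_j$ and
$K_j$ be the form and the kernel built from
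$(u^{(j)},y^{(j-1)},u^{(j-1)})$ and $\lambda_j$. In particular
$\Omega_1=1$, and $K_1$ is the function of rank one.

\begin{corollary}\label{corrat}
The BA function \eqref{form} is equal to
$$\Psi^{(n)}=\left(\frac{2^m\,m!}{2\pi\ii}\right)^{n(n-1)}
\prod_{i<j}(\lambda_i^2-\lambda_j^2)^{-m}\oint\prod_{j=1}^n\Omega_jK_j.$$
\end{corollary}

After substituting \eqref{psi} this is a residue in $n^2$ variables,
one for each positive root of $B_n$.

\section{Trigonometric case}

We use hyperbolic functions and write the $BC_n$ operator as
\begin{equation}\label{Ltrig}
L^{(n)}=-\Delta+\sum_{i<j}\sum_\pm\frac{2m(m+1)}{\sinh^2(x_i\pm x_j)}
+\sum_i\left(\frac{p(p+1)}{\sinh^2x_i}-\frac{q(q+1)}{\cosh^2x_i}\right).
\end{equation}
The cases $q=0$, $p=q$ and $p=q=0$ correspond to $B_n$, $C_n$ and
$D_n$. Throughout, $\lambda$ is generic, that is, outside a countable
union of hyperplanes. For any complex $m,p,q$ the equation
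$L^{(n)}\Psi=-(\lambda,\lambda)\Psi$ then has exactly one formal
solution
\begin{equation}\label{HC}
\Psi^{(n)}=e^{(\lambda,x)}(1+\cdots),
\end{equation}
where the bracket is a power series in $e^{-2(x_i-x_{i+1})}$, $i<n$,
and $e^{-2x_n}$. This is the Harish-Chandra series \cite{HO}. For
integer $m,p,q$ it is the trigonometric BA function (see \cite{Ch}),
normalised at infinity as in \cite{FV}.

We keep the definitions \eqref{XYZ}--\eqref{Om}, now with
$$u_i=\sinh^2x_i,\qquad \sigma(\zeta)=\zeta(1+\zeta),\qquad
w_-=-\frac{X(-1)Z(-1)}{Y(-1)^2}.$$
Let $\psi(s)=\Psi^{(1)}(s,\lambda_n)$, which is a Gauss hypergeometric
function, and put
$$h(r_+,r_-)=\varrho^{\lambda_n}\psi(s),\qquad
r_+=\varrho\sinh s,\quad r_-=\varrho\cosh s.$$
In these coordinates the equation for $\psi$ reads
\begin{equation}\label{EPD}
\Box h=\left(\frac{\partial^2}{\partial r_-^2}-\frac{q(q+1)}{r_-^2}\right)h,
\qquad\text{where}\quad
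\Box=\frac{\partial^2}{\partial r_+^2}-\frac{p(p+1)}{r_+^2}.
\end{equation}
The kernel is
\begin{equation}\label{K}
K=\sum_{j_1,\dots,j_N}\ \prod_{i=1}^N\frac{(w_i/4)^{j_i}}{j_i!\,(-m)_{j_i}}
\ \bigl(\Box^{|j|}h\bigr)(\sqrt{w_+},\sqrt{w_-}),
\qquad |j|=\sum_i j_i.
\end{equation}
Here $0\le j_i\le m$ if $m\in\mathbb Z_{\ge0}$, and $0\le j_i<\infty$
otherwise.

\begin{thm}\label{thtrig}
For $m\in\mathbb Z_{\ge0}$ and any $p,q\in\mathbb C$ the functions
\eqref{HC} satisfy the recursion \eqref{rec} with the kernel
\eqref{K} and
$$C=(2\pi\ii)^{2N}\prod_{i=1}^N
\binom{\frac12(\lambda_i-\lambda_n)-1}{m}
\binom{\frac12(\lambda_i+\lambda_n)-1}{m}.$$
\end{thm}

For $p,q\in\mathbb Z_{\ge0}$ the kernel is itself a residue. Put
$d=\lambda_n+p+q$ and $r_\pm=\sqrt{w_\pm}$. Then
\begin{equation}\label{Kres}
K=\frac1{c(\lambda_n)}\Res_{\xi=r_+}\Res_{\eta=r_-}
\frac{r_+^{p+1}r_-^{q+1}E(\xi+\eta)}
{(\xi^2-r_+^2)^{p+1}(\eta^2-r_-^2)^{q+1}},
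\end{equation}
where
$$E(\chi)=\sum_j(-d)_{2|j|}\,\chi^{d-2|j|}
\prod_{i=1}^N\frac{(w_i/4)^{j_i}}{j_i!\,(-m)_{j_i}}$$
is a Lauricella series $F_C$, with $j$ as in \eqref{K}. The polynomial
$c(\lambda_n)$, of degree $p+q$, is the value of the same double
residue for $E=\chi^d$ and $r_\pm=\frac12$. Indeed, $\Box$ and
$\partial_\xi^2$ have the same effect on
$r_+^{p+1}(\xi^2-r_+^2)^{-p-1}$, and similarly for $r_-$. So for
$E=\chi^d$ the residue is a solution of \eqref{EPD}, homogeneous of
degree $\lambda_n$ and regular at $r_+=r_-$. It is therefore equal to
$c(\lambda_n)h$, and $\Box$ acts on it by differentiating $\chi^d$
twice.

\begin{corollary}
For $m,p,q\in\mathbb Z_{\ge0}$ the trigonometric BA function is
$$\Psi^{(n)}=(2\pi\ii)^{-n(n-1)}\prod_{i<j}\prod_\pm
\binom{\frac12(\lambda_i\pm\lambda_j)-1}{m}^{-1}
\oint\prod_{j=1}^n\Omega_jK_j.$$
By \eqref{Kres} this is a residue in $n^2+n$ variables, one for each
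positive root of $BC_n$.
\end{corollary}

We turn to the Selberg-type integral. The operator \eqref{Ltrig}
depends only on $m(m+1)$, so we lose nothing by assuming that $k=-m$
has positive real part. Let $\Gamma$ be the unit circle, run
anticlockwise from $1$ to $1$ (cf.\ \cite{KK} in type $A$). On
$\Gamma$ we take the principal values of $(1-\alpha_i)^{k-1}$ and
$(1-\beta_i)^{k-1}$, and continue all remaining factors from the
starting point. We say that $x$ is \emph{deep in the chamber} if $x_n$
and all $x_i-x_{i+1}$ are sufficiently large.

\begin{thm}\label{thsel}
Let $\re k>0$, $p,q\in\mathbb C$, and let $x$ be deep in the chamber.
Then the series \eqref{K} converges, and the Harish-Chandra series
satisfy
$$\int_{\Gamma^{2N}}\Omega\,K\,\Psi^{(n-1)}
=\Psi^{(n)}\prod_{i=1}^N\prod_\pm\bigl(e^{\pi\ii(\lambda_i\pm\lambda_n)}-1\bigr)
\,\mathrm B\Bigl(\frac{\lambda_i\pm\lambda_n}2,k\Bigr),$$
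where $\mathrm B$ is Euler's beta function.
\end{thm}

For $\re k>\frac12$ the binomial series gives the Poisson-type formula
$$E(\chi)=\mathrm B\bigl(\tfrac12,k-\tfrac12\bigr)^{-N}\int_{[-1,1]^N}
\Bigl(\chi+\sum_i\omega_i\sqrt{w_i}\Bigr)^d\prod_i(1-\omega_i^2)^{k-3/2}d\omega_i.$$
Taking for $k$ a positive integer and using \eqref{Kres} we obtain the
following.

\begin{corollary}
The trigonometric BA function with multiplicities $k-1,p,q$ is given,
deep in the chamber, by a Selberg-type integral whose integrand is a
product of powers of explicit algebraic functions.
\end{corollary}

\section{Deformed case}

Let $m\in\mathbb C$ and give the particles masses
$\theta_i\in\{1,1/m\}$, in any order (for $m=0$ all masses are $1$).
Put
$$m_i=m\theta_i,\qquad 2p_i+1=\theta_i(2p+1),\qquad 2q_i+1=\theta_i(2q+1).$$
The deformed operator of type $BC$ \cite{SV1,SV2} is
\begin{multline}\label{Ldef}
L^{(n)}=-\sum_i\frac1{\theta_i}\left(\frac{\partial^2}{\partial x_i^2}
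-\frac{p_i(p_i+1)}{\sinh^2x_i}+\frac{q_i(q_i+1)}{\cosh^2x_i}\right)\\
+\sum_{i<j}\sum_\pm\frac{(m_i+m_j)(m\theta_i\theta_j+1)}{\sinh^2(x_i\pm x_j)}.
\end{multline}
Its rational version is obtained by dropping the $q_i$ terms and
replacing $\sinh t$ by $t$. The functions $\Psi^{(n)}$ are defined by
\eqref{HC} and \eqref{form}, with the exponential
$\exp\sum\theta_i\lambda_ix_i$ and the eigenvalue
$-\sum\theta_i\lambda_i^2$.

The substitution $\theta_i\to m\theta_i$, $m\to1/m$, with $p_i,q_i$
fixed, exchanges the two kinds of particles and multiplies
\eqref{Ldef} by a constant. So we may and will assume that
$\theta_n=1$. Put $\tilde u_n=u_n$ and
\begin{equation}\label{tilde}
\tilde u_i=y_i+\theta_i(u_i-y_i),\qquad
\tilde z_i=y_i+\theta_i(z_i-y_i)\qquad(1\le i\le N).
\end{equation}
We define $X,Z$, and hence $w_i,w_\pm$, using $\tilde u,\tilde z$ in
place of $u,z$. In the kernels \eqref{Krat} and \eqref{K} we replace
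$m$ by $m_i$ in the $i$-th factor and in the range of $j_i$. With
$A_\theta(u)=\prod_{i<j}(u_i-u_j)^{\theta_i\theta_j}$ let
\begin{equation}\label{Omdef}
\Omega=\left(\frac{A_\theta(u)A_\theta(z)}{A_\theta(y)^2}\right)^m
\frac{A(\tilde u)A(\tilde z)}{A(y)^2}\prod_{i=1}^N
\frac{\sigma(u_i)^{\frac{1-\theta_i}4}\sigma(y_i)^{\frac{\theta_i}2-m_i-2}}
{\sigma(z_i)^{\frac{1+\theta_i}4}\,w_i^{m_i+1}}\,dy_i\,dz_i.
\end{equation}
If all $\theta_i=1$ this is \eqref{Om}, because then
$\prod_{i\le N} w_i\sigma(y_i)^2=A^*(u,y)A^*(y,z)/A(y)^4$.

The variables $\alpha_i$ and $\beta_i$ run over a contour $\gamma_i$,
which is
\begin{itemize}
\item a small circle around $1$, if $m_i\in\mathbb Z_{\ge0}$;
\item the loop $\Gamma$, if $\re m_i<0$;
\item the Pochhammer contour $\Pi$, if $m_i\notin\mathbb Z$.
\end{itemize}
Here $\Pi$ is the commutator of the circles $|\alpha|=1-\epsilon$ and
$|\alpha-1|=\epsilon$, based at $1-\epsilon$. At least one of these
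cases always applies. The integral
$$\mathrm B_i(s)=\int_{\gamma_i}\alpha^{s-1}(1-\alpha)^{-m_i-1}d\alpha$$
equals $(-1)^{m_i+1}2\pi\ii\binom{s-1}{m_i}$ in the first case and
$(e^{2\pi\ii s}-1)\mathrm B(s,-m_i)$ in the second. In the third it is
the latter expression multiplied by $1-e^{-2\pi\ii m_i}$. We write
$$\cD F=\int_{\gamma_1^2\times\dots\times\gamma_N^2}\Omega\,K\,F(z).$$

\begin{thm}\label{main}
{\rm (i)} For all $m,p,q\in\mathbb C$ the series $\Psi^{(n)}$ of the
operator \eqref{Ldef} converges deep in the chamber, and there
$\cD\Psi^{(n-1)}=C\Psi^{(n)}$ with
$$C=\prod_{i=1}^N\theta_i^{-2m_i-2}\,\mathrm B_i(s_i^+)\mathrm B_i(s_i^-),\qquad
s_i^\pm=\frac{\theta_i(\lambda_i\pm\lambda_n-1)+1}2.$$

{\rm (ii)} Let $m_1,\dots,m_N\in\mathbb Z_{\ge0}$, and let the kernel
be built from any eigenfunction $\psi$ of rank one with eigenvalue
$-\lambda_n^2$. Then $\cD$ is a differential operator, defined in the
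whole chamber, and in both the trigonometric and the rational case
\begin{equation}\label{inter}
L^{(n)}\cD=\cD\,(L^{(n-1)}-\lambda_n^2).
\end{equation}

{\rm (iii)} If in the rational case of {\rm (ii)} $\psi$ and
$\Psi^{(n-1)}$ are BA functions, then $\cD\Psi^{(n-1)}=C\Psi^{(n)}$
with
$$C=\prod_{i=1}^N\left(\frac{2\pi\ii}{2^{m_i}\theta_i\,m_i!}\right)^2
(\lambda_i^2-\lambda_n^2)^{m_i}.$$
\end{thm}

The existence of rational intertwining operators for these systems is
known from \cite{BC}; part (ii) gives a closed formula.

Now suppose that the first $N$ particles all have the same mass
$M=1/m$. Then $\Psi^{(n-1)}$ is a non-deformed function with
multiplicity $M$, or equivalently $-1-M$, and all $m_i$ are equal to
$1$. This gives the following.

\begin{corollary}
The BA functions of the configurations $C(N,1)$ \cite{CFV,Fei} and
$BC(N,1)$ \cite{MRV} are iterated residues, for either sign of the
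deformation parameter $M$. They are obtained from the non-deformed BA
function of rank $N$ by $2N$ residues at double poles.
\end{corollary}

One series remains. Let $m$ be a positive integer, let $\theta_1=1/m$
and $\theta_2=\dots=\theta_{N}=1$, and let $\theta_n$ be $1$ or
$-1/(m+1)$. Consider
$$L_A^{(n)}=-\sum_i\frac1{\theta_i}\frac{\partial^2}{\partial x_i^2}
+\sum_{i<j}\frac{g_{ij}}{\sinh^2(x_i-x_j)},$$
where $g_{ij}=2m(m+1)$ if $\theta_i=\theta_j=1$ and
$g_{ij}=2(\theta_i^{-1}+\theta_j^{-1})$ otherwise. The two values of
$\theta_n$ give the configurations $A_{n-1,1}$ and $A_{n-2,2}$
\cite{CV2,Fei}. Let $\Psi_A^{(n)}$ be the BA function, normalised as
above. Put $m_i=m\theta_i$ and
\begin{multline*}
Q=e^{\lambda_n(\theta_nx_n+\sum_{i\le N}\theta_i(x_i-z_i))}
\prod_{i=1}^N\frac1{\sinh^{m_i+1}(z_i-x_i)}
\left(\frac{\sinh(x_i-x_n)}{\sinh(z_i-x_n)}\right)^{(m+1)\theta_i\theta_n}\\
\times\prod_{i<j\le N}\left(\frac{\sinh(x_i-x_j)\sinh(z_i-z_j)}
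{\sinh(x_i-z_j)\sinh(z_i-x_j)}\right)^{(m+1)\theta_i\theta_j}.
\end{multline*}

\begin{thm}\label{thA}
With $z_i$ running over a small circle around $x_i$,
$$\oint Q\,\Psi_A^{(n-1)}(z)\,dz=\Psi_A^{(n)}(x)\prod_{i=1}^N2^{m_i+1}\pi\ii
\binom{\frac12\bigl(\theta_i(\lambda_i-\lambda_n-(m+1)\theta_n)+m_i-1\bigr)}{m_i}.$$
In the rational case the same holds with $\sinh t$ replaced by $t$ and
with the constant
$\prod_i2\pi\ii\,\theta_i^{m_i}(\lambda_i-\lambda_n)^{m_i}/m_i!$.
\end{thm}

\section{Proofs: main identity}

Theorems \ref{thrat}, \ref{thtrig} and \ref{thsel} are the case
$\theta_1=\dots=\theta_n=1$ of Theorem \ref{main}. We prove the latter
first in the trigonometric case. Put
$$k=-m,\quad k_i=k\theta_i,\quad a=\tfrac12-p,\quad b=\tfrac12-q,\quad
\tau(\zeta)=a(1+\zeta)+b\zeta.$$
The condition on the masses is
\begin{equation}\label{mass}
k_i-k=\theta_i^{-1}-1.
\end{equation}
Let $W(u)=A_\theta(u)^{2k}\prod_iu_i^{\theta_i(a-1)}(1+u_i)^{\theta_i(b-1)}$
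and, with $\partial_i=\partial/\partial u_i$,
\begin{align*}
\cL^{(n)}&=\sum_i\frac1{\theta_iW}\,\partial_i\,W\sigma(u_i)\,\partial_i
=\sum_i\Bigl(\frac{\sigma(u_i)}{\theta_i}\partial_i^2+b_i\partial_i\Bigr),\\
b_i&=\tau(u_i)+(k_i-k)\sigma'(u_i)+\sum_{j\ne i}\frac{2k_j\sigma(u_i)}{u_i-u_j}.
\end{align*}
We use the fact, proved in \cite{SV1}, that
$\delta=W^{1/2}\prod_i\sigma(u_i)^{1/4}$ is an eigenfunction of
\eqref{Ldef}. It gives $\delta^{-1}L^{(n)}\delta=-4\cL^{(n)}-E_n$ with
a constant $E_n$. Letting $x_n\to+\infty$ we find
\begin{equation}\label{rho}
E_n=E_{n-1}+\rho^2,\qquad \rho=2k\nu+a+b-1,\qquad \nu=\theta_1+\dots+\theta_N.
\end{equation}

For a second order operator $\mathcal M$ with $\mathcal M1=0$ put
$\langle f,g\rangle=\frac12(\mathcal M(fg)-f\mathcal Mg-g\mathcal Mf)$.
Let $P(\zeta)$ be a function of the variables of $\mathcal M$ and of a
large parameter $\zeta$, and let primes denote derivatives in $\zeta$.
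We consider the equations
\begin{gather}
\mathcal MP=-k\sigma P''-\tau P'+c_sP,\qquad c_s=ks(s-1)+(a+b)s,\label{lin}\\
\langle\log P(\zeta),\log P(\omega)\rangle
=s-\frac{(\sigma P'/P)(\zeta)-(\sigma P'/P)(\omega)}{\zeta-\omega}.\label{quad}
\end{gather}
The next lemma is a form of the known kernel identities \cite{HL,SV2}.

\begin{lemma}\label{lem}
Equations \eqref{lin} and \eqref{quad} hold for
$\mathcal M=\cL^{(n)}$, $P=P_u=\prod_i(\zeta-u_i)^{\theta_i}$ and
$s=\sum_i\theta_i$.
\end{lemma}

\begin{proof}
After division by $P$ both sides of \eqref{lin} are rational in
$\zeta$ and vanish at infinity. By \eqref{mass} both have the polar
part $(\theta_i-1)\sigma(u_i)(\zeta-u_i)^{-2}-\theta_ib_i(\zeta-u_i)^{-1}$
at $u_i$. The left side of \eqref{quad} is
$\sum_i\theta_i\sigma(u_i)/((\zeta-u_i)(\omega-u_i))$, and partial
fractions give the right side.
\end{proof}

We now define the spin operator. Let $I=\{1,\dots,N,+,-\}$ and
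$$y_+=0,\qquad y_-=-1,\qquad k_+=a,\qquad k_-=b.$$
Take new variables $t_i$, $i\in I$, and put
$\partial_{ij}=\partial_{t_i}-\partial_{t_j}$ and
$$C_{ij}=t_it_j\partial_{ij}^2+(k_it_j-k_jt_i)\partial_{ij},\qquad
\phi_{ij}=\frac{\sigma(y_i)+\sigma(y_j)}{(y_i-y_j)^2}-1.$$
Let $\cL_y$ be the operator $\cL^{(N)}$ in the variables
$y_1,\dots,y_N$, with $a,b$ replaced by $a+k,b+k$. Set
$$\cH=\cL_y+\sum_{\{i,j\}\subset I}\phi_{ij}C_{ij}.$$
This operator restricts to each hyperplane $\sum t_i=\mathrm{const}$.
There it is formally symmetric with respect to the weight
\begin{equation}\label{weight}
W(y)\prod_{i\le N}\sigma(y_i)^{k_i}\prod_{i\in I}t_i^{k_i-1},
\end{equation}
since $C_{ij}=t_i^{1-k_i}t_j^{1-k_j}\partial_{ij}\,t_i^{k_i}t_j^{k_j}\,\partial_{ij}$.
In terms of $F_i=t_i\partial_{t_i}^2+k_i\partial_{t_i}$ and
$D_i=t_i\partial_{t_i}$ we also have
\begin{equation}\label{Cij}
C_{ij}=t_jF_i+t_iF_j-2D_iD_j-k_iD_j-k_jD_i.
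\end{equation}
Let $\cI$ be the ideal generated by the $t_i^{m_i+1}$ for those
$i\le N$ with $m_i\in\mathbb Z_{\ge0}$, and write $\equiv$ for
congruence modulo $\cI$. Note that $t_i^2\in\cI$ whenever
$\theta_i\neq1$. Since $F_it_i^{m_i+1}=0$, formula \eqref{Cij} shows
that $\cH$ preserves $\cI$. Hence the bracket of $\cH$ is also well
defined modulo $\cI$.

The main identity is the following.

\begin{thm}\label{ident}
Let $T(\zeta)=\sum_{i\in I}t_i/(\zeta-y_i)$ and
$P_y=\prod_{i\le N}(\zeta-y_i)^{\theta_i}$. Then \eqref{lin} and
\eqref{quad} hold modulo $\cI$ for $\mathcal M=\cH$, $P=\sigma P_yT$
and $s=\nu+1$.
\end{thm}

\begin{proof}
Write $e_i=(\zeta-y_i)^{-1}$, $f_i=(\omega-y_i)^{-1}$,
$\sigma_i=\sigma(y_i)$ and so on. With $d=y_i-y_j$ we have
\begin{equation}\label{phi}
d^2\phi_{ij}=\sigma_i+\sigma_j-d^2=2\sigma_i-\sigma_i'd,\qquad
\tau/\sigma=k_+e_++k_-e_-.
\end{equation}
Lemma \ref{lem} applies to $\cL_y$ and $P_y$, with $\tau+k\sigma'$ in
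place of $\tau$ and with the constant $c_{\nu+1}-a-b$. It reduces
\eqref{lin} to
$$2\langle\log P_y,T\rangle+\cH T
=-(\sigma'T+2\sigma T')\sum_{j\in I}k_je_j+\tau T'+(a+b)T-k(\sigma T)''.$$
Both sides are linear in $t$. For $T=e_i$ we have
$\sigma'T+2\sigma T'=-2\sigma_ie_i^2-\sigma_i'e_i$. By \eqref{phi} the
coefficient of $t_i$ on the right is therefore
$$2(k_i-k)\sigma_ie_i^3+\Bigl(k_i\sigma_i'-\tau_i
+\sum_{j\in I\setminus i}\frac{2k_j\sigma_i}{y_i-y_j}\Bigr)e_i^2
-\sum_{j\in I\setminus i}k_j\phi_{ij}(e_i-e_j).$$
The last sum is the contribution of the $C_{ij}$ to the left side. For
$i=\pm$ the other terms vanish, since $\sigma_i=0$ and
$\tau_i=k_i\sigma_i'$. For $i\le N$ the terms with $j=\pm$ in the
bracket add up to $2\tau_i$, so the bracket is the coefficient of
$\partial/\partial y_i$ in $\cL_y$. Finally, the coefficient of
$e_i^3$ on the left is $2(\theta_i^{-1}-1)\sigma_i$, which agrees by
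\eqref{mass}.

In the same way Lemma \ref{lem} reduces \eqref{quad} to
\begin{multline*}
-\sum_i\sigma_it_ie_if_i\bigl(f_iT(\zeta)+e_iT(\omega)\bigr)
+\sum_{i\le N}\frac{\sigma_i}{\theta_i}t_i^2e_i^2f_i^2
+\sum_{\{i,j\}}\phi_{ij}t_it_j(e_i-e_j)(f_i-f_j)\\
\equiv-\frac{\sigma(\zeta)T'(\zeta)T(\omega)-\sigma(\omega)T(\zeta)T'(\omega)}{\zeta-\omega}
-T(\zeta)T(\omega).
\end{multline*}
The coefficients of $t_i^2$ are $(\theta_i^{-1}-2)\sigma_ie_i^2f_i^2$
on the left and $-\sigma_ie_i^2f_i^2$ on the right (both are zero for
$i=\pm$). They differ only when $\theta_i\ne1$, and then
$t_i^2\in\cI$. For $i\neq j$ put
$U=\sigma_id(e_i+f_i)-\sigma_jd(e_j+f_j)$. The coefficients of
$t_it_j$, divided by $e_ie_jf_if_j$, are
$$-2\sigma_i-2\sigma_j-U+d^2\phi_{ij}\qquad\text{and}\qquad
-\sigma_i-\sigma_j-U-d^2.$$
They are equal by \eqref{phi}.
\end{proof}

On the hyperplane $\sum t_i=1$ the polynomial $\sigma YT$ is monic of
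degree $n$, and we write it as $X=\prod(\zeta-\tilde u_i)$. On the
hyperplane $\sum t_i=0$ we write it as $\ell Z$, with
$Z=\prod(\zeta-\tilde z_i)$ and $\ell=\sum y_it_i$. By \eqref{tilde}
this makes $u$, respectively $z$, a local function of $(y,t)$. For
$i\le N$ we label the zeros so that $t_i$ is $u_i-y_i$, respectively
$z_i-y_i$, times an invertible function.

\begin{corollary}\label{red}
For any holomorphic functions $g(u)$, $f(z)$ and any $\mu\in\mathbb C$
\begin{align*}
\cH g&\equiv\cL^{(n)}g&&\text{on }\textstyle\sum t_i=1,\\
\cH(\ell^\mu f)&\equiv\ell^\mu\bigl(\cL^{(N)}+\mu(\mu+\rho)\bigr)f
&&\text{on }\textstyle\sum t_i=0.
\end{align*}
\end{corollary}

\begin{proof}
We have
$(\zeta-\tilde u_i)/(\zeta-y_i)\equiv((\zeta-u_i)/(\zeta-y_i))^{\theta_i}$.
So $\sigma P_yT\equiv P_u$ on the first hyperplane. By Lemma \ref{lem}
and Theorem \ref{ident}, the operators $\cH$ and $\cL^{(n)}$, and also
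their brackets, agree modulo $\cI$ on the functions $P_u(\zeta)$. The
values of $P_u$ at $n$ distinct large points are local coordinates in
$u$, because their Jacobian is a non-zero multiple of a Cauchy
determinant. The chain rule gives the first formula.

On the second hyperplane $\sigma P_yT\equiv\ell P_z$, and
$P_z\sim\zeta^\nu$ at infinity. The leading terms of \eqref{lin} and
\eqref{quad} as $\zeta\to\infty$ give
$$\cH\ell\equiv(c_{\nu+1}-c_\nu)\ell=(\rho+1)\ell,\qquad
\langle\log\ell,\log(\ell P_z)\rangle\equiv1.$$
Hence $\langle\log\ell,\log\ell\rangle\equiv1$ and
$\langle\ell,P_z\rangle\equiv0$. It follows that
$\cH\ell^\mu\equiv\mu(\mu+\rho)\ell^\mu$, and that $P_z$ satisfies
\eqref{lin} and \eqref{quad} modulo $\cI$ with $s=\nu$. The chain rule
applies as before.
\end{proof}

\subsection*{The integrand deep in the chamber}
We argue by induction on $n$, so $\Psi^{(n-1)}$ converges. Use the
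small coordinates $\varepsilon_i=u_{i+1}/u_i$, $i<n$, and
$\varepsilon_n=1/u_n$. Near zero they are related biholomorphically to
the exponentials in \eqref{HC}. The variables $\alpha_i,\beta_i$ range
over a small disc around $1$ if $m_i\in\mathbb Z_{\ge0}$, and over a
fixed annulus around the unit circle otherwise.

When $\theta_i\ne1$ the poles at $\alpha_i=1$ and $\beta_i=1$ are
double. Inside the integral we may therefore make the replacements
\begin{equation}\label{repl}
\frac{c+\tilde u_i}{c+y_i}\to\Bigl(\frac{c+u_i}{c+y_i}\Bigr)^{\theta_i},\qquad
\frac{c+\tilde z_i}{c+y_i}\to\Bigl(\frac{c+z_i}{c+y_i}\Bigr)^{\theta_i}
\qquad(c=0,1).
\end{equation}
In particular $\pi_i=\tilde u_i\tilde z_i/y_i^2$ may be replaced by
$(\beta_i/\alpha_i)^{\theta_i}$. Up to factors that are holomorphic in
$\varepsilon,\alpha,\beta$ and equal to $1$ at $\varepsilon=0$, we have
\begin{gather*}
w_\pm\sim u_n\prod_j\pi_j,\qquad
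w_i\sim\theta_i^2\,\frac{(1-\alpha_i)(1-\beta_i)}{\alpha_iy_i}\prod_{j<i}\pi_j,\\
\left(\frac{A_\theta(u)A_\theta(z)}{A_\theta(y)^2}\right)^m
\frac{A(\tilde u)A(\tilde z)}{A(y)^2}
\sim\prod_{i\le N}\Bigl(u_i^{m_i}\tilde u_i\prod_{j<i}\pi_j^{m_i+1}\Bigr).
\end{gather*}
The products over $j<i$ cancel in \eqref{Omdef}, which leaves
$$\Omega\sim\prod_i\theta_i^{-2m_i-2}(\alpha_i\beta_i)^{-\frac{1+\theta_i}2}
\bigl((1-\alpha_i)(1-\beta_i)\bigr)^{-m_i-1}d\alpha_i\,d\beta_i.$$

Next, $h$ is $(r_++r_-)^{\lambda_n}$ times a convergent power series
in $e^{-2s}=(r_--r_+)/(r_-+r_+)$ with constant term $1$. By
homogeneity and Cauchy's estimates,
$\Box^jh=r_+^{\lambda_n-2j}\chi_j(r_-/r_+)$ with
$|\chi_j|\le\mathrm{const}^{j+1}(2j)!$ near $1$. The denominators in
\eqref{K} are at least $\mathrm{const}^{|j|+1}(2|j|)!$ in absolute
value, and $w_i/w_+$ vanishes at $\varepsilon=0$. So the series
\eqref{K} converges for small $\varepsilon$, and
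$K\sim(4w_+)^{\lambda_n/2}$. Since also
$\Psi^{(n-1)}(z)\sim\prod(4z_i)^{\theta_i\lambda_i/2}$, we obtain
\begin{equation}\label{asy}
\Omega K\Psi^{(n-1)}\sim e^{\sum\theta_i\lambda_ix_i}\prod_i
\theta_i^{-2m_i-2}\frac{\alpha_i^{s_i^--1}\beta_i^{s_i^+-1}\,d\alpha_i\,d\beta_i}
{\bigl((1-\alpha_i)(1-\beta_i)\bigr)^{m_i+1}}.
\end{equation}
Thus the integrand is single-valued along $\Pi$. Moreover,
$\cD\Psi^{(n-1)}$ is $e^{\sum\theta_i\lambda_ix_i}$ times a convergent
series in $\varepsilon$ whose constant term is the number $C$ of
part (i).

\subsection*{The intertwining relation}
Suppose that every $\gamma_i$ is a small circle or $\Pi$, so that the
cycle is closed. If all are circles, the function $f$ below is an
arbitrary holomorphic function. Otherwise $f=\Psi^{(n-1)}/\delta$.

Regard $\Phi=w_+^{p/2}w_-^{q/2}K$ as a function of independent
variables $w_i$, $i\in I$. It is homogeneous of degree
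$(\lambda_n+p+q)/2$. Let $F_i$ act in the variable $w_i$. Conjugation
by $w_+^{p/2}$ turns $\Box$ into $4F_+$, so \eqref{EPD} gives
$F_-\Phi=F_+\Phi$. For $i\le N$ formula \eqref{K} gives
$F_i\Phi=F_+\Phi$, exactly if the sum over $j_i$ is infinite and
modulo $w_i^{m_i}$ if it is finite.

Now take a second set of spin variables $v_i$ and put $w_i=-t_iv_i$.
By \eqref{Cij},
\begin{equation}\label{swap}
(C_{ij}^{(t)}-C_{ij}^{(v)})\Phi=(t_iv_j-t_jv_i)(F_i-F_j)\Phi\in\cI^{(t)}+\cI^{(v)}.
\end{equation}
Let $\mathrm{vol}$ be a constant volume form on the hyperplane
$\sum v_i=0$, let $\mathbf e$ be its Euler vector field, and let
$\ell$ and $z$ be the functions of $(y,v)$ defined above. Put
$\mu=-(\lambda_n+\rho)/2$ and
$$G_f(y,t)=\int\Phi\;\ell^\mu f(z)\prod_{i\in I}v_i^{k_i-1}\;\iota_{\mathbf e}\mathrm{vol}.$$
The form has total degree $(\lambda_n+p+q)/2+\mu+\sum_Ik_i-1=0$ in
$v$, so it descends to the projectivised hyperplane. We integrate over
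the image of the $z$-cycle.

For small changes of $(y,t)$ this cycle may be kept fixed in the
coordinates $v$. So we can apply $\cH$ under the integral sign. By
\eqref{swap} we may replace $C^{(t)}_{ij}$ by $C^{(v)}_{ij}$ modulo
$\cI^{(t)}$, because elements of $\cI^{(v)}$ cancel a pole and
contribute nothing. We may then move $C^{(v)}_{ij}$ from $\Phi$ to
$\ell^\mu f$. Indeed, the difference has the form
$(\partial_{ij}J)\,\iota_{\mathbf e}\mathrm{vol}$ with $J$ homogeneous
of degree $-N$, and this is the exact form
$-d(J\iota_{\mathbf e}\iota_{\partial_{ij}}\mathrm{vol})$. Corollary
\ref{red} now gives
\begin{equation}\label{step1}
\cH G_f\equiv G_{\hat f},\qquad \hat f=(\cL^{(N)}+\mu(\mu+\rho))f.
\end{equation}

Next restrict $t$ to $\sum t_i=1$ and use $(u,y)$ as coordinates. The
weight \eqref{weight} becomes $M(u,y)\,du\,dy$ for some function $M$.
For $G=G_f$ and any holomorphic $g(u)$, the symmetry of $\cH$ says
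that $M(g\,\cH G-G\,\cH g)$ is a divergence, linear in $g$ and its
derivatives. Integrate this over the $y$-cycle. The $y$-derivatives
drop out, as do the elements of $M\cI$. By Corollary \ref{red},
$$g\int M\,\cH G\,dy-(\cL^{(n)}g)\int MG\,dy$$
is then a divergence in $u$, of the same kind, for every $g$. The
formal adjoint of $\cL^{(n)}$ is $W\cL^{(n)}W^{-1}$, so
\begin{equation}\label{step2}
\cL^{(n)}\Bigl(W^{-1}\!\int MG\,dy\Bigr)=W^{-1}\!\int M\,\cH G\,dy.
\end{equation}

It remains to identify the composite transform. The variables $t_i$
are the residues of $X/(\sigma Y)$. In the chart $\ell=1$ the $v_i$
are the residues of $Z/(\sigma Y)$. So $-t_iv_i$, $i\in I$, are
exactly the functions $w_i$ of Sections 2--4. The linear map
$t\mapsto\sigma YT$ has determinant $\pm A(y)\prod\sigma(y_i)$. Hence,
up to constants, the volume forms on $\sum t_i=1$ and on the chart
$\ell=1$ are
$$\frac{A(\tilde u)\,du}{A(y)\prod\sigma(y_i)}\qquad\text{and}\qquad
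\frac{A(\tilde z)\,dz}{A(y)\prod\sigma(y_i)}.$$
By \eqref{step1} and \eqref{step2}, the transform
$$f\mapsto\frac1{W(u)}\int W(y)\frac{A(\tilde u)A(\tilde z)}{A(y)^2}
\prod_{i\le N}\sigma(y_i)^{k_i-2}\prod_{i\in I}w_i^{k_i-1}\,\Phi\,f(z)\,dy\,dz$$
intertwines $\cL^{(N)}+\mu(\mu+\rho)$ with $\cL^{(n)}$.

Put $f=F/\delta(z)$ and multiply the result by $\delta(u)$. By
\eqref{repl}, the factors of $W(y)(W(u)W(z))^{-1/2}$ that involve $a$
and $b$ combine to $w_+^{(1-a)/2}w_-^{(1-b)/2}$. Multiplied by
$w_+^{a-1}w_-^{b-1}\Phi$ they give $(w_+w_-)^{-1/4}K$. By \eqref{repl}
again, $w_+w_-$ may be replaced by
$\sigma(u_n)\prod_i(\sigma(u_i)\sigma(z_i)/\sigma(y_i)^2)^{\theta_i}$.
The transform becomes $\cD F$ with the form \eqref{Omdef}. Since
$4\mu(\mu+\rho)+\rho^2=\lambda_n^2$, relation \eqref{rho} yields
\eqref{inter}. This proves part (ii) in the trigonometric case.

Together with \eqref{asy} and the uniqueness of the series \eqref{HC},
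this proves part (i) for closed contours. If $\re k>0$ and
$k\notin\mathbb Z$, then shrinking $\epsilon$ shows that
$\int_\Pi=(1-e^{2\pi\ii k})\int_\Gamma$ in each variable, on both
sides of the formula. So part (i) holds for $\Gamma$ as well. By
induction the integrals over $\Gamma$ depend holomorphically on $k$,
and the case of a positive integer $k$ follows by continuity. When all
contours are small circles, the formula of part (i) extends
analytically to the whole chamber.

\subsection*{The rational case}
Take $q=0$, replace $(x,\lambda,y,z)$ by
$(\epsilon x,\lambda/\epsilon,\epsilon^2y,\epsilon^2z)$ and let
$\epsilon\to0$. Then $\epsilon^2L^{(n)}$ tends to the rational
operator. A suitable power of $\epsilon$ times $\Omega$ tends to the
rational form. We have $w_-=1+O(\epsilon^2)$, while $w_i/\epsilon^2$
tends to the rational $w_i$ for $i\ne-$.

A rational eigenfunction $\psi$ of rank one is the local limit of the
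rescaled trigonometric ones with the same Cauchy data. As
$\varrho^{\lambda_n/\epsilon}\to1$, we get
$h(\epsilon r,\sqrt{w_-})\to\psi(r)$ and
$(\epsilon^2\Box)^jh\to\lambda_n^{2j}\psi$. So \eqref{K} tends to
\eqref{Krat}, and \eqref{inter} passes to the limit. This completes
part (ii).

For part (iii), note first that an eigenfunction of the form
\eqref{form} is unique. Indeed, the first non-zero term $R_j$ in a
difference of two such functions satisfies
$\sum\lambda_i\,\partial R_j/\partial x_i=0$. Hence
$R_j(x)=R_j(x+t\lambda)$, which tends to $0$ as $t\to\infty$.

The residue $\cD\Psi^{(n-1)}$ is the exponential times a finite sum of
homogeneous rational functions with poles on the mirrors. It is
invariant under $(x,\lambda)\to(tx,\lambda/t)$ up to the factor
$t^{-2\sum m_i}$. So we only need its leading term in $\lambda$. Put
$\sqrt{y_i}=x_i-\xi_i$, $\sqrt{z_i}=x_i-\xi_i-\eta_i$ and
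$c_i=x_n/x_i$, and let $\lambda$ be large with $\xi,\eta$ of order
$|\lambda|^{-1}$. To leading order
\begin{gather*}
\Omega\approx\prod_i\frac{4\,d\xi_i\,d\eta_i}{(4\theta_i^2\xi_i\eta_i)^{m_i+1}},\qquad
w_i\approx4\theta_i^2(1-c_i^2)\xi_i\eta_i,\\
\sqrt{w_+}\approx x_n+\sum_i\theta_ic_i(\xi_i-\eta_i).
\end{gather*}
The binomial theorem gives
$$\Res_{\xi=0}\Res_{\eta=0}
\frac{J_{m_i}(4D\xi\eta)\,e^{-P_-\xi-P_+\eta}}{(\xi\eta)^{m_i+1}}
=\frac{(P_+P_--D)^{m_i}}{m_i!^2}.$$
In our case $P_\pm=\theta_i(\lambda_i\pm c_i\lambda_n)$ and
$D=\theta_i^2(1-c_i^2)\lambda_n^2$, so
$P_+P_--D=\theta_i^2(\lambda_i^2-\lambda_n^2)$. This gives the
constant in part (iii) and completes the proof of Theorem \ref{main}.

\subsection*{Proof of Theorem \ref{thA}}
As in \cite{FV}, we start from Sen's theorem \cite{Sen}: for any
$\beta$ and any non-zero masses $\mu_j$, the function
$S=\prod_{i<j}\sinh^{\beta\mu_i\mu_j}(\xi_i-\xi_j)$ is an
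eigenfunction of
$$H=-\sum_j\frac1{\mu_j}\frac{\partial^2}{\partial\xi_j^2}
+\sum_{i<j}\frac{\beta(\mu_i+\mu_j)(\beta\mu_i\mu_j-1)}{\sinh^2(\xi_i-\xi_j)}.$$
Take $\beta=m+1$, and give $x_i$ the mass $\theta_i$ and $z_i$ the
mass $-\theta_i$. All couplings not involving $x_1$ or $z_1$ are then
those of $L_A^{(n)}(x)-L_A^{(n-1)}(z)$, and $x_1$ does not couple to
$z_1$. The exponential factor in $Q$ only shifts the eigenvalue, by
translation invariance. Without it $Q$ is a constant multiple of
$S\sinh^\kappa(z_1-x_1)$, where $\kappa=\beta\theta_1^2-2$.

The factor $\sinh^\kappa(z_1-x_1)$ adds to $HQ/Q$ the term
$$2\kappa\beta\sum_j\frac{\mu_j\cosh(z_1-x_1)}{\sinh(x_1-\xi_j)\sinh(z_1-\xi_j)},$$
where $\xi_j$ runs over the variables other than $x_1,z_1$. Modulo
$(z_1-x_1)^2$ this equals
$$\kappa\beta\sum_j\mu_j\bigl(\sinh^{-2}(x_1-\xi_j)+\sinh^{-2}(z_1-\xi_j)\bigr).$$
Subtracting it from $H$, we find that the couplings of $x_1$ and $z_1$
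to $\xi_j$ become $\beta\mu_j\pm\beta\theta_1(\beta\mu_j^2-1)$. For
$\mu_j=1,-1,-1/\beta$ these pairs are $(2\beta,0)$, $(0,-2\beta)$ and
$(-2,0)$, as required.

Hence $(L_A^{(n)}-L_A^{(n-1)}-\mathrm{const})Q$ has no pole at
$z_1=x_1$, and the residue is an eigenfunction of $L_A^{(n)}$. Deep in
the chamber it is the required exponential times a power series, with
constant term
$$\prod_i\oint
\frac{e^{\theta_i(\lambda_i-\lambda_n-\beta\theta_n)\xi}}{\sinh^{m_i+1}\xi}\,d\xi.$$
This is the stated constant. In the rational case the same calculation
applies, and the constant is the leading term in $\lambda$. \qed

\section{Examples}

Let $n=2$, $\theta_1=1/m$ and $\theta_2=1$, so that $m_1=1$ and
$2p+1=m(2p_1+1)$. In the rational case the two residues in Theorem
\ref{main} give
\begin{multline*}
\Psi^{(2)}=\left(1-\frac{2(m+1)}{(\lambda_1^2-\lambda_2^2)(x_1^2-x_2^2)}
\Bigl(mx_1\frac{\partial}{\partial x_1}+x_2\frac{\partial}{\partial x_2}
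-\frac{m+1}2\Bigr)\right)\\
\times\psi_{p_1}(x_1,\lambda_1/m)\,\psi_p(x_2,\lambda_2).
\end{multline*}
For $m=1$ this is the BA function of $B_2$ with multiplicities $1$ and
$p$. If also $p=0$, it factorises in agreement with
$D_2=A_1\times A_1$:
$$\Psi^{(2)}=\prod_\pm\left(1-\frac2{(\lambda_1\pm\lambda_2)(x_1\pm x_2)}\right)
e^{(\lambda,x)}.$$

In the trigonometric case with $n=2$, $m=1$ and $p=q=0$ we have
$h=(r_++r_-)^{\lambda_2}$, and the kernel is
$$K=(\sqrt{w_+}+\sqrt{w_-})^{\lambda_2}
-\tfrac14\lambda_2(\lambda_2-1)\,w_1(\sqrt{w_+}+\sqrt{w_-})^{\lambda_2-2}.$$
A direct calculation of the residues gives
$$\oint\Omega\,K\,\Psi^{(1)}=(2\pi\ii)^2\prod_\pm
\Bigl(\frac{\lambda_1\pm\lambda_2}2-\coth(x_1\pm x_2)\Bigr)e^{(\lambda,x)},$$
as Theorem \ref{thtrig} requires.

\section{Concluding remarks}

One would like to have a formula of this kind for every root system.
We have not obtained one for the exceptional types. Our construction
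encodes the particles as the zeros of a rational function of one
variable, and we know of no substitute for this beyond the classical
series.

For positive parameters it is natural to expect that the integrand of
Theorem \ref{thsel}, built from the regular solution of rank one and
integrated over interlacing real $y$ and $z$, gives the Weyl group
invariant hypergeometric function. We have not proved this. It would
also be interesting to find a difference analogue of Theorem
\ref{main} for the Koornwinder operators, extending \cite{Hal}.

\end{document}
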